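\documentclass{article}

\usepackage[a4paper,vmargin=3cm,hmargin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}

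\title{Classification of the hidden symmetries of generalized quantum Rabi models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The asymmetric quantum Rabi model has a hidden parity operator when its bias is a half-integer, and similar operators have been
  found, one model at a time, for several related systems. We classify such symmetries for all self-adjoint $2\times2$ matrices of
  quadratic polynomials in $a$ and $a^\dag$ with positive definite leading part, a family with 24 real parameters. A conserved quantity
  may be any finite sum of Gaussian unitaries multiplied by polynomial matrices. Outside three elementary families, the symmetry group
  is cyclic of order at most four, and we give explicit necessary and sufficient conditions for each order. The hidden symmetries have a
  common source, the difference between the analytic continuations of a solution along the two halves of a circle. The classification
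  proves the expected symmetry of the anisotropic Rabi--Stark model at every resonant bias, and it contains two new series of symmetric
  models with mixed one- and two-photon coupling. We also give a model with infinitely many exact level crossings and no hidden symmetry.
\end{abstract}

\section{Introduction}

The quantum Rabi model couples a two-level system to one bosonic mode. With a bias term, its Hamiltonian on $L^2(\R)\otimes\C^2$ is
\begin{equation}\label{eq:AQRM}
  H_\epsilon=a^\dag a+\Delta\sigma_x+g\sigma_z(a+a^\dag)+\epsilon\sigma_z ,
\end{equation}
where $[a,a^\dag]=1$ and $\sigma_x,\sigma_y,\sigma_z$ are the Pauli matrices. We also write $\sigma_\pm=\frac12(\sigma_x\pm i\sigma_y)$.
For $\epsilon=0$ the Hamiltonian commutes with $\cP\sigma_x$, where $\cP=\exp(i\pi a^\dag a)$. This parity labels two ladders of levels
which cross as $g$ varies, and it is the basis of Braak's notion of integrability \cite{B2011}. For $\epsilon\ne0$, in the asymmetric
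quantum Rabi model (AQRM), the parity is lost. The crossings nevertheless return when $2\epsilon\in\Z$ \cite{LB2015,KRW}.

After a numerical search by Ashhab \cite{A2020}, Mangazeev, Batchelor and Bazhanov \cite{MBB} found commuting operators $J=\cP Q$ for the
first few of these biases, with $Q$ a matrix of polynomials in $a$ and $a^\dag$. Reyes-Bustos, Braak and Wakayama \cite{RBW} showed that
such an operator exists exactly when $2\epsilon\in\Z$, that it is unique up to polynomials in $H_\epsilon$, and that $J^2=p(H_\epsilon)$
for a polynomial $p$. The AQRM is now well understood. Kollar and Dutta \cite{KD} have a closed formula for $J$. Li et al.\ \cite{Li2026}
proved that $J$ is injective and identified $p$ as conjectured in \cite{RW2022}. Batchelor \cite{Bat} showed directly that the commuting
polynomial matrices are the polynomials in $H_\epsilon$.

The phenomenon is not confined to \eqref{eq:AQRM}. Li and Batchelor \cite{LB2021} observed crossings at special biases in the anisotropic
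and Rabi--Stark models, and Lu, Li, Mangazeev and Batchelor \cite{LLMB} computed the commuting operators for the lowest of these biases.
Xie and Chen \cite{XC} did the same for the two-photon model. For that model, existence at all the special biases was proved by
Reyes-Bustos and Wakayama \cite{RW2026} using monodromy, and a closed formula is given in \cite{KD}. For the anisotropic and Stark models
the general statement has been expected \cite{LLMB,RW2026} but, as far as we know, not proved.

These examples leave three questions open. Which Hamiltonians have a hidden symmetry, and which groups occur? Do the symmetries have a
common cause? Is a systematic family of level crossings always the sign of a symmetry?

We answer these questions for two-level, one-mode Hamiltonians of degree two with positive definite leading part. This class contains the
one- and two-photon models with arbitrary anisotropy, Stark term, drive and bias, their mixtures, and the non-commutative harmonic
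oscillators, in each case below the threshold of spectral collapse. We put no bound on the degree of a conserved quantity, and we allow any
Gaussian unitary in place of $\cP$.

Rather than solving for the coefficients of $Q$, we work at a fixed energy. In the relevant cases the eigenvalue equation becomes a
differential system of rank two whose singular points are symmetric under $u\mapsto-u$. Continue a solution from $-u$ to $u$ along each half
of a circle and subtract the results. When the local exponents match modulo integers, this operation is given by a rational matrix. Two
algebraic lemmas then remove the dependence on the energy and the denominators.

Several ingredients are known. Monodromy was used to obtain a hidden symmetry in \cite{RW2026}. The Fuchsian form of even Hamiltonians is
due to Ochiai \cite{Och} and Nakahama \cite{Nak}, and non-unitary equivalences at fixed energy appear in \cite{Nak,HS}. The matrix identity
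behind our construction is the classical fact that two elements of $SL_2(\C)$ with equal traces are in general exchanged by a half-turn,
which also underlies the mutation of knots \cite{Rub}. Related intertwiners for the Heun equation were constructed by Takemura \cite{Tak}.

Section \ref{sec:main} states the classification, applies it to particular models, and compares symmetry with level crossings.
Section \ref{sec:proofs} contains the proofs.

\section{Main results}
\label{sec:main}

Let $W=\C[a,a^\dag]$ be the Weyl algebra, filtered by total degree, and let $\cR=\Mat_2(W)$. The \emph{symbol} of $Q\in\cR$ is its part of
highest degree, with $a^\dag$ and $a$ replaced by commuting variables $z$ and $\xi$.

\begin{dfn}
  A \emph{quadratic Hamiltonian} is an element $H=H^\dag\in\cR$ of degree two whose symbol $h(z,\xi)$ is positive definite for
  $\xi=\bar z\ne0$.
\end{dfn}

Each affine symplectic map $\tau$ of the phase plane is implemented by a Gaussian unitary $U_\tau$, a product of a displacement, a rotation
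and a squeezing, which is unique up to a phase. We write $Q^\tau=U_\tau^{-1}QU_\tau$. Let $\cC(H)$ be the commutant of $H$ in the algebra
$\bigoplus_\tau U_\tau\cR$ of operators on Schwartz functions. This algebra contains the algebra $\cR\oplus\cP\cR$ used in \cite{RBW}. We have
\[
  \cC(H)=\bigoplus_\tau U_\tau I_\tau,\qquad I_\tau=\{Q\in\cR : H^\tau Q=QH\},
\]
and we put $G(H)=\{\tau: I_\tau\neq0\}$. Two Hamiltonians are \emph{equivalent} if they are related by conjugation with Gaussian unitaries
and constant unitary matrices, a positive factor and an additive constant.

The quartic form $\det h$ has either four distinct roots or two double roots. In the second case we use a normal form in which the energy
$E$ is a real parameter.

\begin{lem}\label{lem:normal}
  Suppose that $\det h$ has a repeated root. After a Gaussian conjugation, there is $S\in GL_2(\C)$ such that $T=S^*(H-E)S$ is
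  \begin{equation}\label{eq:normal}
    T=\mat{aa^\dag+\alpha_1a^\dag+\bar\alpha_1a+b_1 & \kappa a^2+\lambda a+\mu a^\dag+\delta\\
      \kappa a^{\dag2}+\bar\lambda a^\dag+\bar\mu a+\bar\delta & a^\dag a+\alpha_2a^\dag+\bar\alpha_2a+b_2},
  \end{equation}
  with $0\le\kappa<1$, $\alpha_1+\alpha_2=\kappa\lambda$, and $\mu=0$ if $\kappa=0$. Only $b_1,b_2,\delta$ depend on $E$, and they are
  affine in $E$.
\end{lem}

We fix one such form. Note the different orderings in the two diagonal entries. We say that $H$ has \emph{type I} if $\det h$ has a
repeated root and $\mu=0$, \emph{type II} if $\det h$ has distinct roots, and \emph{type III} if $\det h$ has a repeated root and $\mu\ne0$.
The AQRM has type I and the two-photon model has type II. For type I we define two polynomials in $E$ of degree at most one,
\begin{equation}\label{eq:rhonu}
  \rho=\frac{\kappa\bar\delta-\bar\alpha_1\bar\alpha_2}{1-\kappa^2},\qquad
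  \nu=\frac{\bar\alpha_1b_2+\bar\alpha_2b_1-\lambda\bar\delta}{1-\kappa^2}.
\end{equation}

\begin{dfn}
  A Hamiltonian of type I is \emph{resonant} if $\nu^2=\ell^2\rho$ identically in $E$ for some $\ell\in\Z$. A quadratic Hamiltonian is
  \emph{elementary} if one of the following holds.
  \begin{enumerate}
  \item[(E1)] $H$ is \emph{decoupled}, that is, diagonal in some orthonormal basis of $\C^2$.
  \item[(E2)] $H=L^2+c$, where $c\in\R$ and $L=L^\dag\in\cR$ has degree one.
  \item[(E3)] $H$ has type I, and $\rho=\nu=0$ identically.
  \end{enumerate}
\end{dfn}

The family (E3) contains the one- and two-photon Jaynes--Cummings models. The first theorem gives the structure of the commutant.

\begin{thm}\label{thm:structure}
  A quadratic Hamiltonian $H$ commutes with an element of $\cR$ outside $\C[H]$ if and only if it is elementary. If $H$ is not elementary,
  the following hold.
  \begin{enumerate}
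  \item $G(H)$ is a cyclic group of order $n\le4$.
  \item $\cC(H)$ is commutative, and it is a free $\C[H]$-module with a basis $J_\tau\in U_\tau\cR$, $\tau\in G(H)$.
  \item Each $J_\tau^n$ is a nonzero polynomial in $H$. In particular, $\cC(H)=\C[H]$ for $n=1$, and
    $\cC(H)\simeq\C[x,y]/(y^2-p(x))$ with $p\ne0$ for $n=2$.
  \end{enumerate}
\end{thm}

The second theorem determines the group.

\begin{thm}\label{thm:class}
  Let $H$ be a quadratic Hamiltonian which is not elementary, and let $n=|G(H)|$.
  \begin{enumerate}
  \item If $H$ has type I, then $n=2$ when $H$ is resonant, and $n=1$ otherwise.
  \item If $H$ has type II, then $n\in\{1,2,4\}$. We have $n>1$ if and only if $H$ is equivalent to an operator commuting with $\cP$ or
    with $\cP\sigma_z$. We have $n=4$ if and only if, for some $0<g<\frac12$ and $\beta=\sqrt{1-4g^2}$, $H$ is equivalent either to
    \begin{equation}\label{eq:even}
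      \Omega\,(a^\dag a+\tfrac12)+Aa^{\dag2}+A^*a^2+B,\qquad \tr A=0,\quad \det(A+\Omega u+A^*u^2)=u^2-g^2(1+u^2)^2,
    \end{equation}
    with $\tr(AB)\in2g\beta\,\Z$, or to
    \begin{equation}\label{eq:graded}
      a^\dag a+\tfrac12+\mat{g(a^2+a^{\dag2})+\epsilon&\lambda a+\mu a^\dag\\ \bar\lambda a^\dag+\bar\mu a&-g(a^2+a^{\dag2})-\epsilon}
    \end{equation}
    with $2g\epsilon+\bar\lambda\mu\in2g\beta\,(\Z+\frac12)$.
  \item If $H$ has type III, then $n=3$ when $H$ is equivalent to an operator
    \begin{equation}\label{eq:trigonal}
      \mat{\omega_1a^\dag a+c_1& g_1a^2+g_2a^\dag\\ \bar g_1a^{\dag2}+\bar g_2a&\omega_2a^\dag a+c_2},
    \end{equation}
    and $n=1$ otherwise.
  \end{enumerate}
\end{thm}

The parity in type II and the symmetry of order three are manifest: each is a Gaussian unitary times a constant matrix. So a non-elementary
Hamiltonian can have a hidden symmetry only under one of the three integrality conditions above. Here is what they say for some concrete
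models.

\begin{cor}\label{cor:models}
  \begin{enumerate}
  \item Let $H=\Omega a^\dag a+Aa^\dag+A^*a+B$ with $\Omega>0$, displaced so that $\tr(\Omega^{-1}A)=0$, and suppose that $H$ is not
    decoupled. Then $\cC(H)\ne\C[H]$ if and only if
    \[
      \tr A=0\quad\text{and}\quad(\tr AB)^2=-\ell^2\det\Omega\,\det A\quad\text{for some }\ell\in\Z .
    \]
    In particular, the anisotropic Rabi--Stark model
    \[
      (1+\gamma\sigma_z)a^\dag a+\Delta\sigma_z+g_1(a\sigma_++a^\dag\sigma_-)+g_2(a^\dag\sigma_++a\sigma_-)+\epsilon\sigma_x,
    \]
    with $g_1,g_2,\Delta>0$ and $|\gamma|<1$, has a symmetry exactly when $(g_1+g_2)\epsilon\in\sqrt{g_1g_2(1-\gamma^2)}\;\Z$.
  \item For $g,\Delta>0$ and $0\le\kappa<1$, the model
    \begin{equation}\label{eq:newA}
      H_\epsilon+\kappa(a^2\sigma_++a^{\dag2}\sigma_-)
    \end{equation}
    has $G(H)\simeq\Z_2$ when $2\epsilon-1\in\sqrt{(1-\kappa^2)(1+\kappa\Delta/g^2)}\;\Z$, and $\cC(H)=\C[H]$ otherwise.
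  \item For $0<g<\frac12$ and $\lambda>0$, the model
    \begin{equation}\label{eq:newB}
      a^\dag a+g\sigma_z(a^2+a^{\dag2})+\lambda\sigma_x(a+a^\dag)+\epsilon\sigma_z
    \end{equation}
    has $G(H)\simeq\Z_4$ when $\epsilon+\lambda^2/(2g)\in\sqrt{1-4g^2}\,(\Z+\frac12)$, and $G(H)\simeq\Z_2$ otherwise.
  \end{enumerate}
\end{cor}

Part 1 proves the existence statement expected in \cite{LB2021,LLMB} for every $\ell$, together with its converse. The symmetries of
\eqref{eq:newA} for $\kappa>0$ and of \eqref{eq:newB} appear to be new.

\begin{ex}
  Let $H$ be \eqref{eq:newA} with $\epsilon=\frac12$. Multiplying out shows that $H$ commutes with
  \[
    J=\cP\left(\kappa\,(H+\tfrac12)+\mat{\Delta-2\kappa ga^\dag&2g(g-a)\\2g(g+a^\dag)&\Delta+2\kappa ga}\right).
  \]
  At $\kappa=0$ this is the operator of \cite{MBB,RBW}. For $\kappa>0$ the symmetry of \eqref{eq:newA} is not manifest at any bias, since a
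  constant $Q$ would have to commute with $\sigma_\pm$ and anticommute with $\sigma_z$.
\end{ex}

Finally, we compare symmetry with degeneracy. If the oscillator frequency does not depend on the state of the two-level system and the
coupling is linear, a single crossing forces a symmetry. Otherwise infinitely many crossings need not do so.

\begin{thm}\label{thm:crossing}
  If $H=a^\dag a+Aa^\dag+A^*a+B$ has a degenerate eigenvalue, then $\cC(H)\ne\C[H]$. On the other hand, the model
  \begin{equation}\label{eq:counter}
    H(g,\Delta)=\mat{(a^\dag+g)(a+g)&\Delta\\ \Delta&2(a^\dag-g)(a-g)}
  \end{equation}
  has the following properties.
  \begin{enumerate}
  \item For every $\Delta>0$ and every integer $N\ge\Delta^2/2$, there is $g>0$ for which $2N$ is a double eigenvalue.
  \item $\cC(H)=\C[H]$ for all $g,\Delta>0$.
  \item If $\Pi(g,\Delta)$, for $g\ge0$ and $\Delta>0$, is a strongly continuous family of orthogonal projections commuting with
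    $H(g,\Delta)$, then $\Pi$ or $1-\Pi$ has rank at most one.
  \end{enumerate}
\end{thm}

Part 3 refers to no algebra of admissible operators. It excludes every parity that depends continuously on the parameters and splits the
spectrum into two infinite ladders.

\begin{rem}
  Theorems \ref{thm:structure} and \ref{thm:class} concern conserved quantities of finite degree. We do not treat the infinite series in
  $a$ and $a^\dag$ discussed in \cite{RBW}. Nor do we compute the polynomials $J_\tau^n$ or the full commutants of the elementary
  Hamiltonians.
\end{rem}

\section{Proof of the main results}
\label{sec:proofs}

Unless stated otherwise we write $a^\dag=z$ and $a=\partial=d/dz$. The energy $E$ is real, and ``almost all'' means all but finitely many.

We first check that the sum $\sum_\tau U_\tau W$ is direct. Take a shortest nontrivial relation $\sum U_\tau w_\tau=0$. Since $W$ is simple,
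we may assume that one term is $1$. Commuting with $x\in W$ gives a shorter relation, so $x^\tau w_\tau=w_\tau x$ for every term. Then
$Ww_\tau=w_\tau W$ is a two-sided ideal. Hence $w_\tau$ is a unit, that is, a scalar, and $\tau=1$ for every term, which is absurd.

For $T\in\cR$ let $\cM(T)=W^2/W^2T$, a left module of row vectors. A homomorphism $\cM(T')\to\cM(T)$ is right multiplication by some
$Q\in\cR$ with $T'Q\in\cR T$, and it is zero exactly when $Q\in\cR T$. Such a $Q$ sends solutions of $T\psi=0$ to solutions of $T'\psi=0$.
If the symbol of $T$ has nonzero determinant, multiplication by $T$ raises degrees by exactly $\deg T$, so $T$ is not a zero divisor.

We often replace $H-E$ by $T=S^*(H-E)S=T_0-E\Gamma$, where $\Gamma=S^*S$. This does not change the module up to isomorphism. If $\Gamma$ is
diagonal, then $H$ is equivalent to the diagonal rescaling $\Gamma^{-1/2}T_0\Gamma^{-1/2}$ of $T_0$, because $S\Gamma^{-1/2}$ is unitary.
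In particular, if $T$ is diagonal for two values of $E$, then $H$ is decoupled.

\begin{proof}[Proof of Lemma \ref{lem:normal}]
  A positive quartic form on $\R^2$ with a repeated root is the square of a positive quadratic form. After a squeezing, $\det h$ is
  therefore a multiple of $z^2\xi^2$. Write $h=Az^2+\Omega z\xi+A^*\xi^2$. Averaging over the unit circle shows that $\Omega>0$, and a
  congruence makes $\Omega=1$. The coefficients of $z^4$ and $z^3\xi$ in $\det h$ give $\det A=\tr A=0$. Hence $A=\kappa\sigma_-$ with
  $\kappa\ge0$ in some orthonormal basis, and $\kappa<1$ by positivity. If $\kappa=0$, choose the basis so that the coefficient of $a^\dag$
  is lower triangular. Finally, the displacement $a\mapsto a+w$ adds $2(1-\kappa^2)w$ to $\alpha_1+\alpha_2-\kappa\lambda$, so we can make
  this quantity zero.
\end{proof}

The next two lemmas let us pass from conserved quantities to homomorphisms at a fixed energy, and back.

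\begin{lem}\label{lem:down}
  If $I_1\ne\C[H]$, then $\cM(H-E)$ has a non-scalar endomorphism for every $E$. If $I_1=\C[H]$, then $G(H)$ is a group, and for
  $\tau\in G(H)$:
  \begin{enumerate}
  \item the linear part of $\tau$ preserves $\tr h$ and $\det h$;
  \item $\cM(H^\tau-E)\simeq\cM(H-E)$ for almost all $E$;
  \item $I_\tau$ is a free right $\C[H]$-module of rank one.
  \end{enumerate}
  If moreover $G(H)$ is cyclic of finite order $n$, then parts 2 and 3 of Theorem \ref{thm:structure} hold.
\end{lem}

\begin{proof}
  Take $Q\in I_1\setminus\C[H]$ of least degree. If $Q=c+Q_1(H-E)$, then $Q_1\in I_1$ has smaller degree, so $Q_1$ and $Q$ lie in $\C[H]$.
  Hence $Q$ is not scalar on $\cM(H-E)$.

  Now let $I_1=\C[H]$, and let $0\ne Q\in I_\tau$ have symbol $q$. Then $Q^\dag Q\in I_1$ has symbol $q^*q\ne0$, so $Q^\dag Q=f(H)$ with
  $f\ne0$. Thus $q$ is invertible on $\xi=\bar z\neq0$, and $h^\tau=qhq^{-1}$. This proves 1. It also shows that products of nonzero
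  elements of the spaces $U_\tau I_\tau$ are nonzero. Taking adjoints gives inverses, so $G(H)$ is a group. Cancelling $Q$ in
  $QQ^\dag Q=f(H^\tau)Q$ gives $QQ^\dag=f(H^\tau)$, which proves 2 whenever $f(E)\ne0$. The map $Q'\mapsto Q^\dag Q'$ identifies $I_\tau$ with
  a nonzero ideal of $\C[H]$, which proves 3.

  If $G(H)$ has order $n$, then $J_\tau^n\in I_1=\C[H]$. If $\tau$ generates $G(H)$, then by 3 every element of $\cC(H)$ lies in
  $\C[H,J_\tau]$ after multiplication by a nonzero polynomial in $H$. So $\cC(H)$ is commutative.
\end{proof}

Let $\cD$ be the skew field of fractions of $W$. Every $\tau$ extends to an automorphism of $\cD$.

\begin{lem}\label{lem:up}
  \begin{enumerate}
  \item Let $\cB$ be a $\C$-algebra of countable dimension, and let $H,H'\in\cB$. For all $E$ outside a countable set, every $Q\in\cB$ with
    $(H'-E)Q\in\cB(H-E)$ is congruent modulo $\cB(H-E)$ to a solution of $H'Q=QH$.
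  \item Let $H$ be a quadratic Hamiltonian. If $H^\tau Q=QH$ for some nonzero $Q\in\Mat_2(\cD)$, then $I_\tau\ne0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  1. The map $\mathcal L(Q)=H'Q-QH$ commutes with right multiplication by $H$. Its cokernel has countable dimension, so right multiplication
  by $H$ has only countably many eigenvalues there. Suppose that $E$ is not one of them. By hypothesis $\mathcal L(Q)=Q_1(H-E)$ for some
  $Q_1$. Hence $Q_1=\mathcal L(Q_2)$ for some $Q_2$, and $\mathcal L(Q-Q_2(H-E))=0$.

  2. The left $W$-module $(W^2Q+W^2)/W^2$ is finitely generated and torsion. It therefore has finite length \cite[Ch.~10]{Cou}. Simple
  $W$-modules have only scalar endomorphisms, so its endomorphism algebra is finite-dimensional. Right multiplication by $H$ is an
  endomorphism, because $W^2QH=W^2H^\tau Q\subset W^2Q$. Hence $Qf(H)\in\cR$ for some polynomial $f\ne0$. Since $f(H)$ is not a zero
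  divisor, $Qf(H)$ is a nonzero element of $I_\tau$.
\end{proof}

We come to the construction that produces the symmetries. Consider a system
\begin{equation}\label{eq:system}
  \phi'(u)=\sA(u)\phi(u),\qquad \sA\in\Mat_2(\C(u)).
\end{equation}
Assume that its finite poles are simple and lie among distinct nonzero points $\pm s_1,\dots,\pm s_r$, and that every residue has
determinant zero. Let $\theta(s)$ be the trace of the residue at $s$. We call $\ell_j=\theta(s_j)-\theta(-s_j)$ the \emph{gaps}.

\begin{prop}\label{prop:half}
  Suppose that the gaps are integers and that one of the following holds.
  \begin{enumerate}
  \item[(a)] $r=1$, $\sA=\sA_0+\sA_1u^{-1}+O(u^{-2})$ at infinity, $\sA_0$ has eigenvalues $\pm\gamma\ne0$, and
    $\tr(\sA_0\sA_1)/\gamma\in\ell_1+2\Z$.
  \item[(b)] $r=2$, $|s_1|<|s_2|$, infinity is a regular singular point with monodromy $-1$, and $\theta(s_1)+\theta(s_2)\in\Z+\frac12$.
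  \end{enumerate}
  Then there is a nonzero rational matrix $R(u)$, with finite poles only among the $\pm s_j$, such that $R(u)\phi(-u)$ solves
  \eqref{eq:system} whenever $\phi$ does.
\end{prop}

\begin{proof}
  Divide all solutions by $\prod_j(u^2-s_j^2)^{\theta(s_j)/2}$. This changes $\sA$ by an odd scalar function, so it does not affect the
  claim. Afterwards the local monodromies at $s_j$ and $-s_j$ both have the eigenvalues $e^{\pm i\pi\theta(s_j)}$. In case (a) the two
  formal exponents at infinity now have sum $-\ell_1$ and difference $\tr(\sA_0\sA_1)/\gamma$, so they are integers. In case (b) the
  monodromy at infinity is now trivial.

  Let $V$ be the space of solutions on the universal cover of the annulus $|s_1|<|u|<|s_2|$, where $|s_2|=\infty$ in case (a). Let
  $(M\phi)(u)=\phi(e^{2\pi i}u)$. For an endomorphism $K$ of $V$, define a matrix $R_K$ by
  \[
    R_K(u)\phi(e^{i\pi}u)=(K\phi)(u),\qquad\phi\in V .
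  \]
  For any fundamental matrix $\Phi$ we have
  \begin{equation}\label{eq:halfturn}
    R_{M-1}(u)=\Phi(u)\Phi(e^{-i\pi}u)^{-1}-\Phi(u)\Phi(e^{i\pi}u)^{-1},
  \end{equation}
  the difference of the transports from $-u$ to $u$ along the two half-circles. We show that $R_{M-1}$ extends meromorphically to each of
  the two sides of the annulus in the Riemann sphere. This proves the proposition if $M\ne1$. If $M=1$, we show that $R_K$ extends to a
  given side for all $K$ in a plane of traceless endomorphisms. Two such planes meet in a nonzero $K$, so this also suffices.

  \emph{The inner side.} Choose a diameter perpendicular to $s_1$ with endpoints in the annulus. Identify $V$ with the solutions near this
  diameter through one endpoint. Let $M_1$ and $M_2$ be the monodromies around the two half-discs, in counterclockwise order from that
  endpoint. Then $M=M_2M_1$, and near the diameter
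  \[
    R_K(u)\phi(-u)=(F\phi)(u),\qquad F=KM_1^{-1}.
  \]
  When $u$ goes around one half-disc, $-u$ goes around the other. So $R_K$ is single-valued if
  \begin{equation}\label{eq:swap}
    M_1F=FM_2,\qquad M_2F=FM_1 .
  \end{equation}
  It is then meromorphic, since $\pm s_1$ are regular singular points. The operators $M_1$ and $M_2$ have determinant $1$ and the same
  trace $\chi$. For $K=M-1$, the Cayley--Hamilton theorem gives $F=M_1+M_2-\chi$ and $M_1F=M_1M_2-1=FM_2$. The second relation follows by
  symmetry. If $M=1$, take any $K$ with $\tr K=\tr(KM_1^{-1})=0$. Then $F$ and $FM_1$ are traceless, and taking the adjugate of $FM_1$ gives
  $FM_1=M_1^{-1}F$. As $M_2=M_1^{-1}$, this gives \eqref{eq:swap}.

  \emph{The outer side.} In case (b), apply the same argument in the coordinate $1/u$. The solutions are meromorphic at the new centre, and
  \eqref{eq:halfturn} only changes sign.

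  In case (a), assume $\sA_0=\gamma\sigma_z$. The theory of Stokes matrices \cite{BJL} provides sectors $\Sigma_j=e^{i\pi j}\Sigma_0$ of
  opening greater than $\pi$ and fundamental matrices $\Phi_j=G_j(u)e^{\gamma u\sigma_z}$, where $G_j$ and $G_j^{-1}$ grow polynomially in
  $\Sigma_j$. They satisfy $\Phi_{j+1}=\Phi_jS_j$, with $S_j$ unipotent and alternately upper and lower triangular. Since the formal
  exponents are integers, $\Phi_{j+2}(e^{2\pi i}u)=\Phi_j(u)$. For $u\in\Sigma_j$, formula \eqref{eq:halfturn} becomes
  \[
    R_{M-1}(u)=G_j(u)\,e^{\gamma u\sigma_z}\,(S_{j-1}^{-1}-S_j)\,e^{\gamma u\sigma_z}\,G_{j+1}(e^{i\pi}u)^{-1}.
  \]
  The middle matrix is off-diagonal, so the two exponentials cancel. Thus $R_{M-1}$ grows polynomially in all directions. If $M=1$, the same
  formula gives $S_j=1$ for all $j$, so $G_0$ is meromorphic at infinity. For every $K$ which is off-diagonal in the basis $\Phi_0$, the
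  matrix $R_K=G_0(u)KG_0(-u)^{-1}$ is then meromorphic there.
\end{proof}

Put $\nabla=d/du-\sA$, and let $\tau$ act by $u\mapsto-u$. The conclusion of Proposition \ref{prop:half} can be written as
\begin{equation}\label{eq:opform}
  \nabla^\tau R^\tau=-R^\tau\nabla .
\end{equation}
Since $R^\tau$ is nonzero and has order zero, it is not a left multiple of $\nabla$ by a differential operator.

\medskip

We now treat type I, and begin by reducing \eqref{eq:normal} to first order. Put
\[
  k=1-\kappa^2,\quad \alpha=\alpha_2,\quad m=\lambda-\kappa\alpha,\quad b=b_2-|\alpha|^2,\quad \eta=\delta-m\alpha,
\]
so that $\alpha_1=\kappa m-k\alpha$. The function $b(E)$ is affine and strictly decreasing, and we exclude its zero. With
$P=\kappa\partial+m$ and $D=\partial+\alpha$ we have $T_{12}=PD+\eta$ and $T_{22}=D^\dag D+b$. Consider the self-adjoint matrix
\[
  \mat{T_{11}-PP^\dag&\eta&P\\ \bar\eta&b&D^\dag\\ P^\dag&D&-1}.
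\]
Its Schur complement with respect to the entry $-1$ is $T$. Its Schur complement with respect to the entry $b$ is $\diag(k,-1/b)N$, where
$N=\partial z+Xz+Y\partial+Z$ and
\[
  X=\mat{-\alpha&-\eta/(kb)\\-\kappa b&\alpha},\quad
  Y=\mat{-\bar\alpha&\kappa/k\\ \bar\eta&\bar\alpha},\quad
  Z=\mat{(b_1-|m|^2-|\eta|^2/b)/k&(m-\eta\bar\alpha/b)/k\\ \bar\eta\alpha-b\bar m&b_2}.
\]
Hence $\cM(H-E)\simeq\cM(N)$ and $\cM(H^\tau-E)\simeq\cM(N^\tau)$. Direct multiplication gives
\begin{equation}\label{eq:invariants}
  Y^2=\rho,\qquad X^2=\bar\rho,\qquad \tr(YZ)=-\nu,\qquad\tr(XZ)=-\bar\nu .
\end{equation}
The equation $N\phi=0$ is the system $\phi'=\sA\phi$ with
\begin{equation}\label{eq:AI}
  \sA=-\frac{(z-Y)(Xz+Z+1)}{z^2-\rho},\qquad \tr\sA=-\frac{cz+\nu}{z^2-\rho},
\end{equation}
where $c=\tr(Z-XY)+2$. The function $c(E)$ differs from $(b_1+b_2)/k$ by a constant, so it is affine and not constant. At infinity,
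\begin{equation}\label{eq:Ainf}
  \sA=-X+\sA_1z^{-1}+O(z^{-2}),\qquad \sA_1=YX-Z-1,\qquad\tr(X\sA_1)=\bar\nu .
\end{equation}
If $\rho=s^2\ne0$, the residues at $\pm s$ have determinant zero, and $\theta(\pm s)=-\frac c2\mp\frac\nu{2s}$.

In cases (E1) and (E2), for any type, $I_1\ne\C[H]$ is clear from the definition.

\begin{prop}\label{prop:I1}
  A Hamiltonian of type I has $I_1\ne\C[H]$ if and only if it is elementary. If it is elementary and satisfies neither (E1) nor (E3), then
  $\rho$ is not constant.
\end{prop}

\begin{proof}
  Assume (E3), and let $b<0$. In a basis orthonormal for the positive form $\diag(k,-1/b)$ we have $Y=X^*$ and $Z=Z^*$. As $X^2=0$, we may
  take $X=x\sigma_-$. If $x\ne0$, then $Z$ is diagonal by \eqref{eq:invariants}, and $\partial z+\frac12\sigma_z$ commutes with $N$. If
  $x=0$, we diagonalize $Z$, and then $\sigma_z$ commutes with $N$. Comparing symbols shows that neither operator is congruent to a scalar
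  modulo $\cR N$. Lemma \ref{lem:up}(1), with $\cB=\cR$, gives $I_1\ne\C[H]$.

  Conversely, suppose that $I_1\ne\C[H]$ and that (E3) fails. Fix $E$ with $b\ne0$ and $(\rho,\nu)\ne(0,0)$. Then $X\ne0$ and $Y\ne0$. By
  Lemma \ref{lem:down}, $\cM(N)$ has a non-scalar endomorphism. The symbol of $N$ is $z\xi$, so we can represent it by
  $Q=F(z)+K(\partial)$ with matrix polynomials $F$ and $K$. On solutions, $Q$ acts as a rational matrix $R$ with $R'=[\sA,R]$. Since $\sA$
  is bounded at infinity, so is $R-F$.

  The trace of $R$ is constant, and we may take it to be zero. Suppose that $R=R_rz^r+R_{r-1}z^{r-1}+\cdots$ with $r\ge1$ and $R_r\neq0$.
  Then $R_r$ commutes with $X$, and we may take $R_r=X$. Since $\tr R^2$ is constant, $\tr X^2=\tr(XR_{r-1})=0$. The coefficient of
  $z^{r-2}$ in the identity $\tr(\sA R')=0$ now gives $\tr(X\sA_1)=0$. Thus $\rho=\nu=0$, a contradiction, and $F$ is constant. The
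  automorphism $z\mapsto-\partial$, $\partial\mapsto z$ turns $-N$ into an operator of the same form as $N$, with $(X,Y,Z)$ replaced by
  $(-Y,X,-Z-1)$. The same argument then shows that $K$ is constant.

  So a constant non-scalar matrix $C$ satisfies $NC\in\cR N$. Comparing symbols gives $NC=CN$. Hence $X,Y,Z$ commute with each other, for
  almost all $E$. The upper left entry of $[X,Y]=0$ gives $|\eta|=\kappa|b|$.

  If $\kappa=0$, then $\eta=0$ and $Y$ is diagonal and nonzero, so $m=0$. Thus $\lambda=\delta=0$, and $H$ is decoupled.

  If $\kappa>0$, the affine function $\eta$ is a constant multiple of $b$. So $\delta$ and $\rho$ are not constant. A rotation followed by
  a diagonal phase change multiplies $\alpha_j$ and $\lambda$ by a phase, and $\delta$ by its square. We may therefore assume
  $\eta=-\kappa b$. Then $[X,Y]=0$ forces $\alpha\in\R$. Also $Z_{12}=\lambda/k$ and $Z_{21}=-b\bar\lambda$, so $[Y,Z]=0$ forces
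  $\lambda\in\R$ and $Z_{11}-Z_{22}=-2\alpha\lambda/\kappa$. Put $m_j=\alpha_j/\kappa\in\R$ and $t=b_2-m_2^2$. Our conditions become
  \[
    \lambda=m_1+m_2,\qquad b_1=m_1^2+t,\qquad\delta=\kappa m_1m_2-\kappa t .
  \]
  Equivalently,
  \[
    T=L_0\Lambda L_0+kt\Lambda^{-1},\qquad L_0=\mat{m_1&a\\a^\dag&m_2},\qquad\Lambda=\mat{1&\kappa\\ \kappa&1}.
  \]
  The coefficient of $E$ shows that $\Lambda=\gamma(S^*S)^{-1}$ for some $\gamma>0$. Hence (E2) holds with
  $L=\sqrt\gamma\,(S^*)^{-1}L_0S^{-1}$.
\end{proof}

\begin{prop}\label{prop:GI}
  Part 1 of Theorem \ref{thm:class} holds.
\end{prop}

\begin{proof}
  Let $1\neq\tau\in G(H)$. By Lemma \ref{lem:down}, the linear part of $\tau$ preserves $z^2\xi^2$. Hence $z^\tau=\zeta z+w$ and
  $\partial^\tau=\zeta^{-1}\partial+\bar w$ with $|\zeta|=1$. The solutions of $N^\tau$ are the functions
  $e^{-\zeta\bar wz}\phi(\zeta z+w)$ with $N\phi=0$. For almost all $E$ the two systems are isomorphic over $\C(z)$, so the ratio of their
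  Wronskians is rational. Its logarithmic derivative
  \[
    \zeta\tr\sA(\zeta z+w)-\tr\sA(z)-2\zeta\bar w
  \]
  must vanish at infinity and have only simple poles, with integer residues. The first condition gives $w=0$, so $\zeta\ne1$.

  If $\rho=0$ identically, then $\nu\neq0$ for almost all $E$, and \eqref{eq:AI} leaves a double pole at the origin. So $\rho=s^2\ne0$ for
  almost all $E$. If $\zeta\ne-1$, then both numbers $\theta(\pm s)$ are integers for almost all $E$. This is impossible, because their sum
  is $-c(E)$. Hence $\zeta=-1$, and $\nu/s\in\Z$ for almost all $E$. Then $\nu^2=\ell^2\rho$ for one $\ell$ and infinitely many $E$, so $H$
  is resonant.

  Conversely, let $H$ be resonant, and let $U_\tau=\cP$. Suppose first that $\nu=0$ identically. There is a nonzero traceless matrix $C$
  with $\tr(CX)=\tr(CY)=0$ and $[C,Z]=0$. Indeed, we can take the traceless part of $Z$ unless $Z$ is scalar, and in that case there are only
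  two linear conditions. Such a $C$ anticommutes with $X$ and $Y$, so $N^\tau C=CN$. Lemma \ref{lem:up}(1) gives $I_\tau\ne0$.

  Otherwise $\nu$ and $\rho=s^2$ are nonzero constants, since $\deg\rho\le1$. The gap is $-\nu/s\in\Z$. By \eqref{eq:Ainf}, condition (a) of
  Proposition \ref{prop:half} holds with $\gamma=\bar s$. Let $\cB=\Mat_2(W[(z^2-\rho)^{-1}])$, which does not depend on $E$. We have
  $N=(z+Y)\nabla$, and $z+Y$ is invertible in $\cB$. So \eqref{eq:opform} gives a nonzero homomorphism between the localizations of
  $\cM(H^\tau-E)$ and $\cM(H-E)$ whenever $b(E)\ne0$. The two parts of Lemma \ref{lem:up} give $I_\tau\ne0$.
\end{proof}

For types II and III, most symmetries turn out to be constant matrices at a fixed energy. In type III we take $T$ as in \eqref{eq:normal}.
In type II we use the Schr\"odinger representation, and write symbols in the position $x$ and the momentum $y$. We choose $S$ so that
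$T=S^*(H-E)S$ has the symbol $t(x,y)=t_0x^2+t_1xy+y^2$. If the Hermitian matrices $t_0$ and $t_1$ commute, we also take them to be diagonal.

\begin{lem}\label{lem:rigid}
  Suppose that $H$ has type II and the linear part of $\tau$ is $\pm1$, or that $H$ has type III and the linear part of $\tau$ is a
  rotation. Then every homomorphism $\cM(T^\tau)\to\cM(T)$ is given by a constant matrix $C$ with $T^\tau C=CT$.
\end{lem}

\begin{proof}
  It is enough to find a constant representative $C$. Indeed, $T^\tau C=C'T$ then forces $C'$ to be constant, and the coefficient of $y^2$
  (type II) or of $z\xi$ (type III) gives $C'=C$.

  \emph{Type II.} Let $y_1,\dots,y_4$ be the roots of $\det t(1,y)$, and let $v_j$ span the kernel of $t(1,y_j)$. The first order system for
  $(\psi,\psi'/x)$ has a leading matrix with the distinct eigenvalues $iy_j$. Hence \cite[Ch.~IV]{Was} the equation $T\psi=0$ has a basis of
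  formal solutions
  \[
    \psi_j=\exp(iy_jx^2/2+c_jx)\,x^{\theta_j}\,(v_j+O(x^{-1})).
  \]
  A formal basis for $T^\tau$ is obtained by a substitution $x\mapsto\pm x+w$ and multiplication by some $e^{w'x}$. It has the same $y_j$
  and $\theta_j$. Let $Q$ be a representative of least degree $r$, with symbol $q$, and suppose that $r\ge1$. Then $Q\psi_j$ is a multiple of
  the $j$-th formal solution of $T^\tau$, so its term $q(1,y_j)v_jx^{\theta_j+r}$ vanishes. Therefore $q\adj t$ vanishes on the four lines
  $y=y_jx$, and so it is divisible by $\det t$. It follows that $q$ is a left multiple of $t$. We can then lower the degree of $Q$, a
  contradiction.

  \emph{Type III.} Consider nonzero formal solutions $e^{\int\varphi}(f_1,f_2)^t$ of $T\psi=0$, where
  $\varphi,f_1,f_2\in\C((z^{-1/2}))$ and $\varphi=\varphi_0z^{1/2}+\cdots$ with $\varphi_0\ne0$. The second row of $T$ shows that $f_2\ne0$
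  and that $f_1/f_2$ has order $z^{-1/2}$. Absorbing $f_2$ into the exponential, we write
  \[
    \psi=e^{\int\varphi}\,(f_0z^{-1/2}+\cdots,\;1)^t .
  \]
  The leading terms of the two rows give
  \[
    \varphi_0f_0+\kappa\varphi_0^2+\mu=0,\qquad\kappa f_0+\varphi_0=0,
  \]
  so $\varphi_0^2=\kappa\mu/(1-\kappa^2)$. The Jacobian of these equations is $-2(1-\kappa^2)\varphi_0\ne0$. All further coefficients are
  therefore determined recursively. We obtain exactly two solutions up to scalars, which are exchanged by $z^{1/2}\mapsto-z^{1/2}$. In
  particular, the coefficient of $z^{-1}$ in $\varphi$ is the same for both. It is also unchanged by $z\mapsto\zeta z+w$ and by
  multiplication with $e^{w'z}$, so it is the same for $T^\tau$. Consequently, for any representative $Q$,
  \begin{equation}\label{eq:bounded}
    Q\psi=e^{\int\varphi}\,O(1).
  \end{equation}

  The rows of the symbol of $T$ are $(z\xi,\kappa\xi^2)$ and $(\kappa z^2,z\xi)$. Since $\kappa^2\ne1$, the module they generate contains
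  $(z^2\xi,0)$ and $(0,z\xi^2)$. These four rows eliminate all mixed monomials. So we may take each row of $Q$ in the form
  $F(z)+K(\partial)$. Let $r$ be the degree of such a row.

  If $r\ge2$ and $\deg F=r$, then $e^{-\int\varphi}F\psi$ has order $z^r$ or $z^{r-1/2}$, while $e^{-\int\varphi}K\psi=O(z^{r/2})$. This
  contradicts \eqref{eq:bounded}. So $\deg F<r$ when $r\ge2$. If $r=1$ and the linear part of the row is $(p_1,p_2)z+(q_1,q_2)\partial$,
  then \eqref{eq:bounded} gives $p_2=0$ and $p_1=\kappa q_2$.

  Now apply the automorphism $z\mapsto i\partial$, $\partial\mapsto iz$, exchange the two components, and change the sign of $T$. The new
  operator has the same symbol, and $-i\bar\mu\ne0$ replaces $\mu$ in its upper right entry. The argument above did not use
  self-adjointness, so it applies again. It gives $\deg K<r$ when $r\ge2$, and $q_1=0$, $q_2=\kappa p_1$ when $r=1$. Both cases are thus
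  impossible, and $Q$ is constant.
\end{proof}

\begin{prop}\label{prop:III}
  A Hamiltonian of type III has $I_1=\C[H]$, and part 3 of Theorem \ref{thm:class} holds.
\end{prop}

\begin{proof}
  Let $z^\tau=\zeta z+w$. In Lemma \ref{lem:rigid}, the coefficients of $z^2$ and $\xi^2$ force $C$ to be a multiple of $\diag(1,\zeta^2)$.
  Taking $\tau=1$ and using Lemma \ref{lem:down}, we get $I_1=\C[H]$.

  Let $1\ne\tau\in G(H)$. Its linear part preserves $z^2\xi^2$, so it is a rotation. For almost all $E$ we get $T_{jj}^\tau=T_{jj}$ and
  $T_{12}^\tau=\zeta^{-2}T_{12}$. The first relation says that $\tau$ is a rotation about the centre of each of the oscillators $T_{jj}$.
  We move this common centre to the origin. The second relation then gives $\zeta^3=1$, because $\mu\ne0$, and also $\lambda=\delta=0$.
  Thus $\Gamma$ is diagonal, and $H$ is equivalent to \eqref{eq:trigonal}. Conversely, for \eqref{eq:trigonal} we have
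  $\diag(1,\zeta^2)\in I_\tau$ whenever $z^\tau=\zeta z$ with $\zeta^3=1$.
\end{proof}

\begin{prop}\label{prop:II}
  A Hamiltonian of type II has $I_1=\C[H]$ unless it is decoupled, and part 2 of Theorem \ref{thm:class} holds.
\end{prop}

\begin{proof}
  \emph{The parity.} The matrix $C$ in Lemma \ref{lem:rigid} commutes with $t_0$ and $t_1$. If $C$ is not scalar, then $t_0$ and $t_1$
  commute, so they are diagonal. They are not both scalar, because $\det t$ has distinct roots. In every case, then, $C=\diag(c_1,c_2)$, and
  \begin{equation}\label{eq:diagC}
    c_jT_{jj}^\tau=c_jT_{jj},\qquad c_2T_{12}^\tau=c_1T_{12}.
  \end{equation}
  If $I_1\ne\C[H]$, we can take $\tau=1$ and $c_1\ne c_2$ for every $E$, so $H$ is decoupled.

  Assume from now on that $H$ is not decoupled, so that $T_{12}\ne0$ for almost all $E$. Let $1\ne\tau\in G(H)$ have linear part $\pm1$. For
  almost all $E$ we have \eqref{eq:diagC} with $C\ne0$, and hence with $c_1c_2\ne0$. No nontrivial translation preserves $T_{jj}$. So $\tau$
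  is a point reflection, and we move its centre to the origin. Then $T_{11}$ and $T_{22}$ are even, and $T_{12}$ is even or odd. If $T_{12}$
  is even for one such $E$, then $H$ commutes with $\cP$. Otherwise $\Gamma$ is diagonal, and $H$ is equivalent to an operator commuting
  with $\cP\sigma_z$. Conversely, either parity gives $n>1$.

  Since $G(H)$ contains no nontrivial translation, its elements are determined by their linear parts. After a squeezing, $\tr h$ is a
  multiple of $z\xi$. The linear parts are then rotations $z\mapsto\zeta z$ preserving $\det h$. This form is not a multiple of $z^2\xi^2$,
  so $\zeta^4=1$. Hence $G(H)$ is cyclic of order $1$, $2$ or $4$.

  \emph{Reduction to a Fuchsian system.} If $n=4$, we may assume that $H$ commutes with one of the two parities, and that $G(H)$ is generated
  by $\tau\colon z\mapsto iz$, $\partial\mapsto-i\partial$. Then $\det h$ has no term $z^3\xi$. After a rotation and a scaling,
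  \[
    \det h=z^2\xi^2-g^2(z^2+\xi^2)^2,\qquad 0<g<\tfrac12 .
  \]
  If $H$ commutes with $\cP$, it has the form \eqref{eq:even}. If it commutes with $\cP\sigma_z$, then $h$ is diagonal. Its determinant and
  trace force its entries to be $z\xi\pm g(z^2+\xi^2)$, so $H$ is equivalent to \eqref{eq:graded}. It remains to decide when $I_\tau\ne0$ for
  the operators \eqref{eq:even} and \eqref{eq:graded}.

  In $\cD$, put $u=z^{-1}\partial$ and $v=-z^2/2$. Then $[v,u]=1$, so we may regard $v$ as $d/du$. Moreover,
  \[
    u^\tau=-u,\quad v^\tau=-v,\qquad z^2=-2v,\quad z\partial=-2vu,\quad\partial^2=-2vu^2+u .
  \]
  Let $h_\pm=u\pm g(1+u^2)$ and $d=h_+h_-$. Put $\Theta=1$ for \eqref{eq:even} and $\Theta=\diag(1,z)$ for \eqref{eq:graded}, and let
  $\hat H=\Theta^{-1}H\Theta$. Then $\hat H=-2\Lambda v+\Lambda_0$, where for \eqref{eq:even}
  \[
    \Lambda=A+\Omega u+A^*u^2,\qquad\Lambda_0=-\tfrac32\Lambda'+B,
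  \]
  and for \eqref{eq:graded}
  \[
    \Lambda=\mat{h_+&\mu+\lambda u\\0&h_-},\qquad
    \Lambda_0=\mat{-\frac32h_+'+\epsilon&-\lambda\\ \bar\lambda+\bar\mu u&-\frac12h_-'-\epsilon}.
  \]
  In both cases $\det\Lambda=d$, and $\hat H-E=-2\Lambda(v-\sA)$ with $\sA=\frac12\Lambda^{-1}(\Lambda_0-E)$.

  Let $0<s_1<1<s_2$ be the roots of $h_-$. The roots of $h_+$ are $-s_1$ and $-s_2$. The poles of $\sA$ at these points are simple, and the
  residues have determinant zero. Put
  \[
    (\iota,\omega)=(0,-\tr AB)\ \text{ for \eqref{eq:even}},\qquad
    (\iota,\omega)=(1,-2g\epsilon-\bar\lambda\mu)\ \text{ for \eqref{eq:graded}}.
  \]
  For some number $c=c(E)$ we have
  \[
    \tr\sA=-\frac34\frac{d'}{d}+\frac\iota2\frac{h_-'}{h_-}+\frac{\omega+cu+\bar\omega u^2}{2d}.
  \]
  Since $d'(s_1)=2\beta s_1$ and $d'(s_2)=-2\beta s_2$, the gaps are
  \[
    \ell_1=\frac\iota2+\frac{\omega+\bar\omega s_1^2}{2\beta s_1},\qquad \ell_2=\frac\iota2-\frac{\omega+\bar\omega s_2^2}{2\beta s_2}.
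  \]
  They are real only if $\omega$ is real, and then they equal $\frac\iota2\pm\frac\omega{2g\beta}$. So the gaps are integers exactly under
  the conditions stated in the theorem.

  \emph{Necessity.} Let $0\ne Q\in I_\tau$. By Lemma \ref{lem:down}, $\cC(H)$ is commutative, so $Q$ and $Q^\dag$ commute with the parity.
  The algebra generated by $u$ and $v$ contains the even elements of $W$, and also $z^{-1}$ times the odd elements. Therefore
  $\hat Q=(\Theta^\tau)^{-1}Q\Theta$ and $\Theta^{-1}Q^\dag\Theta^\tau$ are differential operators in $u$. They satisfy
  $\hat H^\tau\hat Q=\hat Q\hat H$ and $\Theta^{-1}Q^\dag\Theta^\tau\hat Q=f(\hat H)$ with $f\ne0$. When $f(E)\ne0$, the operator $\hat Q$
  maps the solutions of \eqref{eq:system} bijectively onto their reflections $\phi(-u)$, and it acts on them as a rational matrix. The ratio
  of the two Wronskians is thus rational, so the gaps are integers.

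  \emph{Sufficiency.} Suppose that the gaps are integers. At infinity we have $\sA=-\frac3{2u}+O(u^{-2})$ for \eqref{eq:even}, and
  \[
    \sA=\mat{-\frac3{2u}+O(u^{-2})&O(u^{-3})\\O(u^{-1})&-\frac1{2u}+O(u^{-2})}
  \]
  for \eqref{eq:graded}. The solutions become holomorphic at infinity after multiplication by $u^{3/2}$ and by $\diag(u^{3/2},u^{1/2})$,
  respectively. Hence infinity is a regular singular point with monodromy $-1$. The finite residues of $\tr\sA$ sum to $\iota-3$, and
  $\ell_1+\ell_2=\iota$. So $\theta(s_1)+\theta(s_2)=\iota-\frac32$, and condition (b) of Proposition \ref{prop:half} holds for every $E$.

  Let $\cB=\Mat_2(\C[u,d^{-1}][v])\subset\Mat_2(\cD)$. By \eqref{eq:opform} and Lemma \ref{lem:up}(1), there is a nonzero $\hat Q\in\cB$ with
  $\hat H^\tau\hat Q=\hat Q\hat H$. Lemma \ref{lem:up}(2), applied to $\Theta^\tau\hat Q\Theta^{-1}$, gives $I_\tau\ne0$.
\end{proof}

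Propositions \ref{prop:I1}, \ref{prop:GI}, \ref{prop:III} and \ref{prop:II}, together with Lemma \ref{lem:down}, prove Theorems
\ref{thm:structure} and \ref{thm:class}.

\begin{proof}[Proof of Corollary \ref{cor:models}]
  In parts 1 and 2, $H$ has type I, it is not decoupled, and $\rho$ is constant. By Proposition \ref{prop:I1}, it is elementary only if (E3)
  holds, and then it is resonant. So $\cC(H)\ne\C[H]$ exactly when $H$ is resonant.

  In part 1 we have $\kappa=0$, $S^*\Omega S=1$ and $\alpha_1=-\alpha_2$. Taking into account the ordering in \eqref{eq:normal},
  \[
    \rho=\bar\alpha_2^2=-\frac{\det A^*}{\det\Omega},\qquad\nu+\bar\alpha_2=\frac{\tr\big(\adj(A^*)(B-E)\big)}{\det\Omega}.
  \]
  Resonance means that $\nu$ is a constant in $\bar\alpha_2\Z$, which is the stated condition. For the Rabi--Stark model,
  $A=g_1\sigma_-+g_2\sigma_+$ and $\tr AB=(g_1+g_2)\epsilon$.

  In part 2, $(1-\kappa^2)\rho=g^2+\kappa\Delta\neq0$ and $(1-\kappa^2)\nu=g(1-2\epsilon)$. Part 3 is \eqref{eq:graded} with $\mu=\lambda$.
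\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crossing}]
  In the Bargmann representation, eigenfunctions are entire. At a degenerate eigenvalue the Wronskian is therefore a nonzero entire function.
  For $H=a^\dag a+Aa^\dag+A^*a+B$, displaced so that $\tr A=0$, its logarithmic derivative has the form
  \[
    \frac{\tr(A^*B)+cz}{z^2+\det A^*}.
  \]
  The poles must be simple with integer residues, so $(\tr A^*B)^2=-\ell^2\det A^*$ for some $\ell\in\Z$. Either $H$ is decoupled or
  Corollary \ref{cor:models} applies, and in both cases $\cC(H)\ne\C[H]$.

  Now let $H$ be \eqref{eq:counter} and $S=\diag(1,2^{-1/2})$.

  1. We have $S(H-2N)S=H_{-N/2}-(\frac32N-g^2)$, where the AQRM has the splitting $\Delta/\sqrt2$. We use the following result of
  \cite{KRW}. For integers $N\ge1$ and $\ell\ge0$, and a positive splitting whose square is less than $\ell+1$, the $N$-th constraint
  polynomial has positive roots $g$. At each of them, $N+\frac\ell2-g^2$ is a double eigenvalue of $H_{\pm\ell/2}$. Taking $\ell=N$ proves
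  the claim.

  2. Here $\rho=g^2$ and $\nu=g(1+E/2)$, so $H$ is not resonant. It is not decoupled, so it is not elementary by Proposition \ref{prop:I1}.

  3. For $g>0$ the Wronskian is a multiple of $(z+g)^E(z-g)^{E/2}$, so every degenerate eigenvalue is an even integer. For $g=0$ the
  eigenvalues are
  \[
    E_n^\pm=\tfrac32n\pm\sqrt{n^2/4+\Delta^2},\qquad n\ge0,
  \]
  with unit eigenvectors $\psi_n^\pm$ continuous in $\Delta$. Both sequences increase strictly with $n$. As functions of $\Delta$, the
  levels $E_n^+$ and $E_m^-$ meet exactly when $m>2n$. They then cross once, at the energy $\frac23(n+m)$. The function
  $\langle\psi_n^\pm,\Pi(0,\Delta)\psi_n^\pm\rangle$ is continuous, and it lies in $\{0,1\}$ outside a countable set. So it is a constant
  $\pi_n^\pm\in\{0,1\}$.

  Suppose that $m>2n$ and $3\nmid n+m$. Then the crossing energy is not an integer. Hence the lower of the two eigenvalues is simple in a
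  punctured half-disc around the crossing, in the region $g\ge0$. This set is connected, and $H$ is continuous in the norm resolvent sense.
  So $\Pi$ acts on the corresponding eigenvector by the same scalar throughout the set. Comparing the two sides of the crossing on the axis
  $g=0$ gives $\pi_n^+=\pi_m^-$.

  These relations give $\pi_m^-=\pi_0^+$ for $3\nmid m$, then $\pi_n^+=\pi_0^+$ for all $n$, and finally $\pi_m^-=\pi_1^+$ for positive
  multiples $m$ of $3$. Replacing $\Pi$ by $1-\Pi$ if necessary, we may assume that all the constants except possibly $\pi_0^-$ are zero.

  Fix $\Delta$ outside the countable set of crossings on the axis. By \cite[Thm.~VII.3.9]{Kato}, $H(g,\Delta)$ has an orthonormal basis of
  eigenvectors which, with their eigenvalues, are real analytic in $g$. The eigenvalues are distinct at $g=0$, and hence outside a countable
  set of values of $g$. As before, the expectation of $\Pi$ is constant along each branch. So $\Pi(g,\Delta)$ has rank at most one. By
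  continuity, this holds for all $\Delta>0$.
\end{proof}

\end{document}
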